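\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thrm]{Remark}

\numberwithin{equation}{section}

\newcommand{\db}{\bar{\partial}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title[The $\bar{\partial}$-Neumann problem on products]
{Corner singularities of the $\bar{\partial}$-Neumann problem on products of
pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

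\begin{abstract}
We determine the singularities of the solution of the $\db$-Neumann problem for
smooth $(0,q)$-forms on a product of smoothly bounded pseudoconvex domains of any
dimensions. The factors are subject to a regularity condition which cannot be
weakened, and which holds for convex domains and for domains of finite type. The
solution is a finite combination, with smooth coefficients, of explicit functions
of the boundary distances; for two factors these are a logarithm and an
arctangent. We give necessary and sufficient conditions on the data for the
solution to be $C^r$ up to the boundary. For convex or finite type factors, we
show that the Neumann operator is bounded on $W^s$ exactly for $s<4$ if $q=1$, and
exactly for $s<3$ if $q\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{C}^n$ be bounded and pseudoconvex, and let
$\square=\db\db^*+\db^*\db$ be the self-adjoint complex Laplacian on
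$L^2_{(0,q)}(\Omega)$. For $q\geq1$ it has a bounded inverse $N$. Where the
boundary is smooth, with defining function $\rho$, the form $u=Nf$ solves
\[
\square u=f\ \text{ in }\Omega,\qquad
u\rfloor\db\rho=0,\quad \db u\rfloor\db\rho=0\ \text{ on }\partial\Omega .
\]
These boundary conditions are not coercive. If the whole boundary is smooth, $N$
preserves every Sobolev space $W^k$ when it is compact \cite{KN}, as on domains of
finite type \cite{Ca}, and when some defining function is plurisubharmonic on the
boundary \cite{BS}. On worm domains it does not preserve $C^\infty(\Ob)$
\cite{Chr}.

Corners produce singularities of another kind. Ehsani \cite{E1} showed that for
$(0,1)$-forms with Schwartz coefficients on the product of two half-planes
$\{y_1>0\}\times\{y_2>0\}$, the solution is a combination of $1$,
$\log(y_1^2+y_2^2)$ and $\arctan(y_1/y_2)$ with smooth coefficients. He also gave
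a sufficient condition for it to be of class $C^r$. He then obtained the same
description on the bi-disc \cite{E2}, an asymptotic expansion on products of
planar domains \cite{E3}, and an asymptotic expansion for the Dirichlet problem on
general products \cite{E4}. His treatment of $N$ rests on a reduction to the
Dirichlet problem which is special to factors of dimension one. For factors of any
dimension, Chakrabarti and Shaw \cite{CS} and Chakrabarti \cite{Ch} developed the
$L^2$ theory, and \cite{CS} shows that the canonical solution $\db^*Nf$ is smooth
for smooth closed $(0,1)$-forms $f$ when the factors are regular. Sobolev
estimates on products are known for this solution \cite{CS,Z} and for other
solution operators of $\db$ \cite{YZ}. For $N$ itself there is the $W^{1/2}$
estimate of Michel and Shaw \cite{MS} on Lipschitz domains with a plurisubharmonic
defining function.

In this paper we describe $N$ on $\Omega=D_1\times\dots\times D_m$, $m\geq2$, where
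the $D_j$ are smoothly bounded pseudoconvex domains of any dimensions, and in every
degree $q\geq1$. Our assumption, called (R), is that on each factor
$(\square+\mu)^{-1}$ preserves smoothness up to the boundary for every $\mu\geq0$.
It holds in both of the classical cases above. If a domain violates it, then our
conclusion is false on the product of that domain with a suitable disc. We do not
know whether (R) already follows from the case $\mu=0$.

There are three results. First, for smooth $f$, the form $Nf$ is a \emph{finite}
combination, with smooth coefficients, of explicit functions of the boundary
distances $\delta_j$. For two factors, for instance two balls, this reads
\[
Nf=\alpha_1\log(\delta_1^2+\delta_2^2)+\beta+\alpha_2\arctan(\delta_1/\delta_2).
\]
Second, we find the necessary and sufficient condition on $f$ for
$Nf\in C^r(\Ob)$. This sharpens \cite{E1} in its original setting as well. Third,
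if the resolvents of the factors lose no derivatives, as in the two classical
cases, then $N$ is bounded on $W^s$ if and only if $s<4$ for $q=1$, and if and only
if $s<3$ for $q\geq2$. For $q\geq2$ the operator $\db^*N$ is bounded on $W^s$ if and
only if $s<2$.

Our method is to multiply approximate heat flows on the factors and integrate in
time. The approximate flows are built by the boundary layer method of Vishik and
Lyusternik \cite{VL}. The a priori estimates adapt the commutator arguments of
\cite{KN} and \cite{BS}. The conditions on $f$ are analogues of the compatibility
conditions for Poisson's equation on a rectangle \cite{Vo,Gr,HO}.

Section \ref{solution} contains the estimates on one factor, and shows that data
satisfying enough boundary conditions have regular solutions on the product. In
Section \ref{behave} we find the singularities and decide when they vanish. Section
\ref{sobolev} gives the Sobolev ranges of $N$ and $\db^*N$.

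\section{The solution on a product}\label{solution}

We begin with a single bounded pseudoconvex domain $D\subset\mathbb{C}^n$ with
$C^\infty$ boundary. \emph{Smooth} always means $C^\infty$ up to the boundary, and
$\|\cdot\|_s$ is the norm of $W^s$. The forms $d\bar z_J$ are taken to be
orthonormal, so that $\square$ acts on coefficients as $L=-\frac14\Delta$. For the
basic $L^2$ theory see \cite{St}.

Let $\delta$ be smooth, positive in $D$, and equal to the distance to $\partial D$
near $\partial D$. Put $\omega=2\db\delta$, let $\iota$ be the adjoint of
$\omega\wedge$, and let $\Pi=\omega\wedge\iota$. Near $\partial D$, $\Pi$ is the
orthogonal projection onto the normal forms. Set
\[
B^0u=\Pi u|_{\partial D},\qquad B^1u=2\iota\db u|_{\partial D}.
\]
A form in $C^2(\overline D)$ belongs to $\Dom\square$ if and only if $B^0u=B^1u=0$.
In normal coordinates $(x,y)$, with $x\in\partial D$ and $y=\delta$, we have
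\begin{equation}\label{B1}
B^1u=(1-\Pi)\partial_yu|_{y=0}+Z(u|_{y=0}),
\end{equation}
where $Z$ is a first order operator on $\partial D$ with values in the range of
$1-\Pi$.

Write $R_q(\mu)=(\square+\mu)^{-1}$ on $(0,q)$-forms. By H\"ormander's estimate
$\square$ has a positive lower bound if $q\geq1$, so that $R_q(0)=N$. In degree
zero,
\begin{equation}\label{R0}
R_0(\mu)f=\mu^{-1}\big(f-\db^*R_1(\mu)\db f\big),\qquad \mu>0,\ f\in\Dom\db .
\end{equation}

\begin{defn}
$D$ has \emph{property} (R) if $R_q(\mu)$ maps smooth forms to smooth forms for all
$q\geq1$ and $\mu\geq0$. It has \emph{property} (R$^+$) if each of these operators
is bounded on every $W^k$.
\end{defn}

Put $\lambda=(1+\mu)^{1/2}$ and $\tn{u}_s=\|u\|_s+\lambda^s\|u\|$.

\begin{lemma}\label{apriori}
For each integer $k\geq0$ there are $\mu_k\geq1$ and $C$ such that, for
$\mu\geq\mu_k$ and every smooth $(0,q)$-form $u\in\Dom\square$, $q\geq0$,
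\begin{equation}\label{large}
\lambda^2\tn{u}_k+\lambda\tn{\db u}_k+\lambda\tn{\db^*u}_k
\leq C\tn{(\square+\mu)u}_k .
\end{equation}
In particular $\|\db u\|_k+\|\db^*u\|_k\lesssim\|\square u\|_k+\|u\|_k$.
\end{lemma}

\begin{proof}
Let $\cD$ be the sum of $\db$ and its formal adjoint, acting on forms of all
degrees, so that $\cD^2=L$. Let $\cV$ be the space of smooth forms with $B^0v=0$.
Since $\cD$ is symmetric on $\cV$,
\begin{equation}\label{symm}
|\nu|\,\|v\|\leq\|(\cD+i\nu)v\|,\qquad v\in\cV,\ \nu\in\mathbb{R}.
\end{equation}
To a real vector field $T$ tangent to $\partial D$ we attach an operator $\cT$,
equal to $T$ plus a matrix, which near $\partial D$ is
$\Pi T\Pi+(1-\Pi)T(1-\Pi)$. It commutes with $\Pi$ there, and so preserves $\cV$.
Fix finitely many $T$ which generate the tangent fields, and let $P$ run through the
products of $k$ of the corresponding operators. As $\cD$ is elliptic, a normal
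derivative can be expressed through $\cD$ and tangential derivatives. Thus every
smooth form $h$ satisfies
\begin{equation}\label{nonchar}
\|h\|_k\lesssim\sum_P\|Ph\|+\|\cD h\|_{k-1}+\|h\|_{k-1},\qquad k\geq1.
\end{equation}

Let $v\in\cV$, $\nu=\pm\sqrt\mu$ and $g=(\cD+i\nu)v$. We claim that
$\lambda\tn{v}_k\lesssim\tn{g}_k$ for large $\mu$. For $k=0$ this is \eqref{symm}.
For $k\geq1$, $P$ has scalar principal symbol, so $[P,\cD]$ has order $k$, and
\eqref{symm} gives $\lambda\|Pv\|\lesssim\|g\|_k+\|v\|_k$. By \eqref{nonchar},
\[
\lambda\|v\|_k\lesssim\|g\|_k+\|v\|_k+\lambda\|g\|_{k-1}+\lambda^2\|v\|_{k-1}.
\]
For large $\lambda$ the term $\|v\|_k$ is absorbed. The last two terms are
$\lesssim\lambda\tn{g}_{k-1}\lesssim\tn{g}_k$, by induction and interpolation. This
proves the claim.

If $u\in\Dom\square$ is smooth, then $u$ and $v=(\cD-i\nu)u$ lie in $\cV$, and
$(\cD+i\nu)v=(\square+\mu)u$. Apply the claim to both, and separate $\db u$ from
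$\db^*u$ by degree.
\end{proof}

\begin{prop}\label{examples}
$D$ has property {\rm(R$^+$)}, hence {\rm(R)}, in each of the following cases.
\begin{enumerate}
\item[a)] $N$ is compact in all degrees $q\geq1$. This includes planar domains and
domains of finite type.
\item[b)] $D$ has a defining function $\rho$ which is plurisubharmonic on
$\partial D$. This includes convex domains.
\end{enumerate}
\end{prop}

\begin{proof}
In case a), $N$ is compact on every $W^k$ \cite[Theorem 4.6]{St}. The operator
$1+\mu N$ is injective, hence invertible on $W^k$, and $R_q(\mu)=N(1+\mu N)^{-1}$.

In case b), $N$ is bounded on every $W^k$ by \cite{BS}. We shall prove
\begin{equation}\label{psh}
\|v\|_k\leq C\|(\cD+i\nu)v\|_k,\qquad v\in\cV,\quad 0<\nu_0\leq|\nu|\leq\nu_1 .
\end{equation}
Assume this for the moment. Used twice, it gives
$\|u\|_k\leq C\|(\square+\mu)u\|_k$ for smooth $u\in\Dom\square$, uniformly for
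$\mu$ in compact subsets of $(0,\infty)$. The same holds whenever
$u\in\Dom\square$ and $\square u\in W^k$: approximate $\square u$ by smooth forms
and apply $N$. The set of $\mu\geq0$ for which $R_q(\mu)$ is bounded on $W^k$
contains $0$. It is open by the Neumann series, and closed by the uniform estimate.
So it is all of $[0,\infty)$.

\emph{A vector field.} Given $\varepsilon>0$, we construct a real tangent field $T$
with
\begin{equation}\label{field}
\partial\rho(T)=i,\qquad
\big|\partial\rho([T,\partial/\partial\bar z_j])\big|\leq\varepsilon
\quad\text{on }\partial D .
\end{equation}
On $\partial D$ let $p=(\rho_{\bar z_j})_j$ and
$(H\xi)_j=\sum_k\rho_{z_k\bar z_j}\xi_k$, so that $H\geq0$. For $0<\eta<1$ put
$\kappa=\langle(H+\eta)^{-1}p,p\rangle$ and $\xi=i\kappa^{-1}(H+\eta)^{-1}p$. Then
$\kappa$ is bounded below independently of $\eta$, and
$|\eta\xi|\leq(\eta/\kappa)^{1/2}$. The field $X=\sum\xi_k\,\partial/\partial z_k$
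satisfies $X\rho=i$ on $\partial D$. Extend $\kappa$, and then $X$, so that
$X\rho=i+i\rho/\kappa$ near $\partial D$, and put $T=X+\bar X$. On $\partial D$,
\[
\partial\rho([\partial/\partial\bar z_j,T])
=(X\rho)_{\bar z_j}-(H\xi)_j=\eta\xi_j ,
\]
which gives \eqref{field} for small $\eta$.

\emph{Negligible terms.} Call a first order operator $Q$ negligible if, for all
$k\geq1$ and $\eta>0$,
\[
\|Qv\|_{k-1}\leq\eta\|v\|_k+C_{k,\eta}\big(\|\cD v\|_{k-1}+\|v\|_{k-1}\big),
\qquad v\in\cV .
\]
Operators of order zero are negligible, and the class is closed under sums and left
multiplication by smooth matrices. It contains two further kinds of operators.

(i) Vector fields $Y$ with $\partial\rho(Y)=0$ on $\partial D$. Such a field is the
sum of a $(0,1)$ field and a tangent $(1,0)$ field. The Morrey--Kohn inequality
gives $\sum\|\partial v/\partial\bar z_j\|^2\leq\|\cD v\|^2$. For a tangent field
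$Y$, two integrations by parts give $\|Yv\|^2\leq\|\bar Yv\|^2+C\|v\|\|v\|_1$. This
settles $k=1$. For $k>1$ apply that case to $Pv$, with $P$ a product of $k-1$
factors, and use \eqref{nonchar} of order $k-1$ for $h=Yv$.

(ii) Operators $Q_1\iota$, with $Q_1$ of first order. Indeed $\iota v$ vanishes on
$\partial D$, so that
$\|\iota v\|_k\lesssim\|L\iota v\|_{k-2}\lesssim\|\cD v\|_{k-1}+\|v\|_{k-1}$.

\emph{The commutator.} Let $X_0=4\sum\delta_{\bar z_k}\partial/\partial z_k$. Then
$\cD=-\frac12\iota X_0+\sum\Gamma_lY_l$, where the $\Gamma_l$ are constant matrices
and the $Y_l$ are the fields $\partial/\partial\bar z_j$ and the tangent $(1,0)$
fields $\partial/\partial z_j-\delta_{z_j}X_0$. Near $\partial D$ the matrix
$[\cT,\iota]$ equals $[\cT,\iota]\Pi$, so $[\cT,\iota X_0]$ is negligible by (i) and
(ii). Modulo negligible operators, $[\cT,\Gamma_lY_l]=\Gamma_l[T,Y_l]$. If $Y$ is a
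tangent $(1,0)$ field, then $[T,Y]$ is tangent, and hence
$|\partial\rho([T,Y])|=|\partial\rho([T,\bar Y])|$ on $\partial D$. So \eqref{field}
and (i) give
\[
[\cT,\cD]=a\cT+Q,\qquad \sup|a|\leq C_0\varepsilon,
\]
with $Q$ negligible and $C_0$ independent of $T$. Therefore
$[\cT^k,\cD]=ka\cT^k+k\cT^{k-1}Q$ modulo order $k-1$.

Choose $\varepsilon$ with $kC_0\varepsilon\leq\nu_0/2$, and let $g=(\cD+i\nu)v$.
Applying \eqref{symm} to $\cT^kv$, we get
$\|\cT^kv\|\lesssim\|g\|_k+\|Qv\|_{k-1}+\|v\|_{k-1}$. Every vector field is a
multiple of $T$ plus a field of type (i). Taking $\eta$ small, we conclude that
$\|v\|_k\lesssim\|g\|_k+\|v\|_{k-1}$. Now \eqref{psh} follows by induction from
\eqref{symm}.
\end{proof}

Property (R) asks for no uniformity in $\mu$. Uniformity is nevertheless automatic.

\begin{lemma}\label{uniform}
Let $D$ have property {\rm(R)} and let $c>0$. For each $k$ there are $k'$ and $C$
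such that
\[
\|R_q(\mu)f\|_k\leq C(1+\mu)^k\|f\|_{k'}
\]
for all $\mu\geq0$ if $q\geq1$, and for all $\mu\geq c$ if $q=0$.
\end{lemma}

\begin{proof}
By \eqref{R0} we may take $q\geq1$, and by density we may take $f$ smooth. Lemma
\ref{apriori} covers $\mu\geq\mu_k$. Choose a smoothly bounded domain
$G\subset\mathbb{C}$ which contains $[0,\mu_k]$, whose boundary contains the segment
$\Sigma=[\mu_k+1,\mu_k+2]$, and such that $R_q(\mu)$ is holomorphic on $L^2$ for
$\mu$ near $\overline G$. There is $\theta>0$ such that every subset of $\Sigma$ of
measure at least $1/2$ has harmonic measure at least $\theta$ at every point of
$[0,\mu_k]$.

Fix an integer $K>k/\theta$, and let $\Sigma_l$ be the set of $\mu\in\Sigma$ for
which $\|R_q(\mu)f\|_K\leq l\|f\|_l$ for all smooth $f$. These sets are closed,
because $\|\cdot\|_K$ is lower semicontinuous on $L^2$. They increase to $\Sigma$, by
(R) and the closed graph theorem. So some $\Sigma_l$ has measure at least $1/2$.

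Let $\Theta_ju$ be the $j$-th Littlewood--Paley piece of the extension of $u$ to
$\mathbb{C}^n$ by a fixed universal extension operator. The function
$\|\Theta_jR_q(\mu)f\|$ has subharmonic logarithm. It is at most $C\|f\|_l$ on
$\overline G$ and at most $C2^{-jK}\|f\|_l$ on $\Sigma_l$. By the two-constants
theorem \cite{Ran} it is at most $C2^{-jK\theta}\|f\|_l$ on $[0,\mu_k]$. Since
$K\theta>k$, summing over $j$ finishes the proof.
\end{proof}

From now on $\Omega=D_1\times\dots\times D_m$ with $m\geq2$. We regard a form on
$\Omega$ as a function with values in the tensor product of the exterior algebras of
the factors. A subscript $j$ indicates that an operator acts in the $j$-th variable
and the $j$-th tensor factor. Operators with different subscripts commute. We write
$L=\sum L_j$ and $L_j'=L-L_j$. The $j$-th \emph{face} is the part of
$\partial\Omega$ on which $\delta_j$, and no other $\delta_i$, vanishes.

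By \cite{Ch}, $\square$ is the sum of the commuting nonnegative self-adjoint
operators $\square_j$. Hence $\Dom\square=\bigcap\Dom\square_j$, and $N$ preserves
the multidegree $(q_1,\dots,q_m)$. Fix a multidegree with $\sum q_i\geq1$ and an
index $j$. By the spectral theorem, represent $\square_j'=\sum_{i\neq j}\square_i$ as
multiplication by a function $\mu(\xi)\geq0$ on a measure space. Then
\begin{equation}\label{fibre}
(Nf)(\xi)=R_{q_j}(\mu(\xi))f(\xi),
\end{equation}
where the resolvent is that of $D_j$. If $q_j=0$, then another factor has positive
degree, and $\mu(\xi)\geq c>0$.

Let $\|\cdot\|_{s,j}$ be the norm of $W^s(D_j)$ with values in $L^2$ of the other
factors. Extending in each variable and using Plancherel's theorem, one has
\begin{equation}\label{fubini}
\|u\|_s\approx\sum_j\|u\|_{s,j},\qquad s\geq0 .
\end{equation}

On one factor we define the trace operators
\[
\gamma_{2k}=B^0L^k,\qquad\gamma_{2k+1}=B^1L^k .
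\]
Thus $\gamma_w$ has order $w$ and $\gamma_{w+2}=\gamma_wL$. It takes values in the
bundle $\Lambda_w$ over $\partial D$ which is the range of $\Pi$ for even $w$, and of
$1-\Pi$ for odd $w$.

\begin{prop}\label{compat}
Let each $D_j$ have property {\rm(R)}, and let $q\geq1$. For each $k$ there is $l$
with the following property. If $g\in C^l_{(0,q)}(\Ob)$ and $\gamma_{j,w}g=0$ for all
$j$ and all $w\leq l$, then $Ng\in C^k(\Ob)$.
\end{prop}

\begin{proof}
By Sobolev's lemma and \eqref{fubini} it suffices to bound $\|Ng\|_{K,j}$ for a given
integer $K$. By \eqref{fibre} and Lemma \ref{uniform},
\[
\|Ng\|_{K,j}\lesssim\|(1+\square_j')^Kg\|_{K',j}.
\]
Let $l\geq2K+K'$. The trace conditions show, one power at a time, that the
derivatives of $g$ of order at most $K'$ in the $j$-th variable lie in the domain of
$(\square_j')^K$, and that $\square_j'$ acts on them as $L_j'$. So the right side is
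finite.
\end{proof}

\section{Behavior at the corners}\label{behave}

For disjoint sets $I,J\subset\{1,\dots,m\}$ and $y\in[0,\infty)^m$ let
\[
\Phi_{I,J}(y)=\int_0^1\prod_{i\in I}\erfc\Big(\frac{y_i}{\sqrt t}\Big)
\prod_{j\in J}\Big(\sqrt t\,e^{-y_j^2/t}\Big)\,dt,
\qquad \erfc z=\frac2{\sqrt\pi}\int_z^\infty e^{-s^2}ds .
\]
This function is smooth wherever the $y_j$, $j\in I\cup J$, are not all zero.

\begin{main}
Let $\Omega=D_1\times\dots\times D_m$, where the $D_j$ are smoothly bounded
pseudoconvex domains with property {\rm(R)}. Let $q\geq1$ and
$f\in C^\infty_{(0,q)}(\Ob)$. Then there are forms
$\beta,\alpha_{I,J}\in C^\infty_{(0,q)}(\Ob)$ such that
\begin{equation}\label{mainform}
Nf=\beta+\sum_{\substack{I\cap J=\emptyset\\|I\cup J|\geq2}}
\alpha_{I,J}\,\Phi_{I,J}(\delta_1,\dots,\delta_m).
\end{equation}
If $m=2$, there are smooth forms $\alpha_1,\alpha_2,\beta$ such that
\begin{equation}\label{twoform}
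Nf=\alpha_1\log(\delta_1^2+\delta_2^2)+\beta
+\alpha_2\arctan\Big(\frac{\delta_1}{\delta_2}\Big).
\end{equation}
Conversely, if a smoothly bounded pseudoconvex domain $D$ does not have property
{\rm(R)}, then these conclusions fail on the product of $D$ with some disc.
\end{main}

We deduce this from an expansion of finite order. For $t>0$ and $y\geq0$ put
\[
E_{-1}(t,y)=\frac2{\sqrt{\pi t}}\,e^{-y^2/t},\qquad
E_k(t,y)=\int_y^\infty E_{k-1}(t,\eta)\,d\eta\quad(k\geq0).
\]
These functions satisfy $\partial_tE_k=\frac14\partial_y^2E_k$, and $E_k(t,0)$ is a
positive multiple of $t^{k/2}$. Moreover $E_0=\erfc(y/\sqrt t)$ and
\begin{equation}\label{recur}
2kE_k=tE_{k-2}-2yE_{k-1},\qquad k\geq1,
\end{equation}
as one checks for $k=1$ and then by integration in $y$. By homogeneity, for
$0<t\leq1$,
\begin{equation}\label{gauss}
|\partial_t^a\partial_y^d(y^bE_k)|\lesssim t^{(b+k-2a-d)/2}e^{-y^2/2t}.
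\end{equation}

\begin{thrm}\label{finite}
Under the hypotheses of the Main Theorem there are forms $u_0,u_1,\dots$ such that
$Nf-\sum_{W<k}u_W\in C^k(\Ob)$ for every $k$. Each $u_W$ is a finite sum of terms
\begin{equation}\label{term}
F\int_0^1t^a\prod_{j\in A}\delta_j^{b_j}E_{w_j-b_j}(t,\delta_j)\,dt,
\qquad 2a+\sum_{j\in A}w_j=W,
\end{equation}
where $F$ is a smooth form, $A\subset\{1,\dots,m\}$, and $a\geq0$,
$0\leq b_j\leq w_j$ are integers. If $i,j\in A$ are distinct and
$\gamma_{i,v}\gamma_{j,w}f=0$ for all $v\leq w_i$ and $w\leq w_j$, then $F=0$.
\end{thrm}

We first work on one factor. Let $\chi(y)$ be a cutoff function which equals $1$ near
$0$ and is supported in the range of the normal coordinates. An operator is
\emph{elementary} if it is obtained by sums and compositions from differential
operators on $\overline D$ or $\partial D$, restriction to $\partial D$, and the
extension $h\mapsto\chi(y)h(x)$. Elementary operators act on smooth forms on $\Ob$,
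with the other variables as parameters.

If $h$ is a section of $\Lambda_w$, then $\gamma_v(\chi y^wh)$ vanishes for $v<w$, and
is a nonzero constant multiple of $h$ for $v=w$. Solving a triangular system, we
obtain for each $r$ elementary operators $e_0,\dots,e_r$ such that
\begin{equation}\label{lift}
\gamma_we_w=1\ \text{ on sections of }\Lambda_w,\qquad
\gamma_ve_w=0\quad(v\neq w,\ v\leq r).
\end{equation}

A family of operators, $0<t\leq1$, has \emph{weight} $\kappa$ if it is a finite sum of
terms $\varphi(t,\delta)P$, where $P$ is elementary and independent of $t$, and
$|\partial_t^a\partial_y^d\varphi|\leq C_{a,d}\,t^{(\kappa-2a-d)/2}$ for bounded
$y\geq0$. A spatial derivative lowers the weight by at most one, and $\partial_t$
lowers it by at most two.

\begin{lemma}\label{layer}
There are elementary operators $P_{w,b}$, $0\leq b\leq w$, such that $P_{w,b}f$ is
obtained by elementary operators from $\gamma_0f,\dots,\gamma_wf$, and such that for
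every $K\geq1$ the family
\[
S_K(t)=\sum_{2k\leq K}\frac{(-t)^k}{k!}L^k
+\sum_{w\leq K}\sum_{b\leq w}\delta^bE_{w-b}(t,\delta)P_{w,b}
\]
has the following properties: $(\partial_t+L)S_K$ has weight $K-1$, and $B^0S_K$ and
$B^1S_K$ are $t^{K/2}$ times fixed elementary operators.
\end{lemma}

\begin{proof}
Let $V_w$ be the span of the functions $y^bE_{w-b}$ with $0\leq b\leq w$, and $V_w'$
the span with $0\leq b\leq w+1$. We have
\[
(\partial_t-\tfrac14\partial_y^2)(y^bE_k)
=\tfrac b2\,y^{b-1}E_{k-1}-\tfrac{b(b-1)}4\,y^{b-2}E_k .
\]
This system is triangular, so $\partial_t-\frac14\partial_y^2$ maps $V_w$ onto
$V'_{w-2}$. It annihilates $E_w$.

In normal coordinates $L+\frac14\partial_y^2$ is the sum of a function times
$\partial_y$ and a second order operator in $x$ depending on $y$. Expand it by
Taylor's formula as $\sum_{i\geq1}L^{(i)}$, where $L^{(i)}$ collects the terms
$y^{i-1}\partial_y$ and the tangential terms with the factor $y^{i-2}$. Then
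$L^{(i)}$ maps $V_w$ into $V'_{w+i-2}$, the coefficients being smooth forms on
$\partial D$.

Put $g_w=(-t)^k\gamma_wf/k!$ with $k=\lfloor w/2\rfloor$, and $U_{-1}=0$. We choose
successively $U_w\in V_w$, with such coefficients, so that
\[
(\partial_t-\tfrac14\partial_y^2)U_w=-\sum_{i=1}^wL^{(i)}U_{w-i}
\]
and so that, at $y=0$,
\[
\big(\Pi U_w,\ (1-\Pi)\partial_yU_w+ZU_{w-1}\big)=
\begin{cases}(-g_w,\,0),&w\text{ even},\\(0,\,-g_w),&w\text{ odd}.\end{cases}
\]
The differential equation is solved with a fixed right inverse, and we are still free
to add $E_wh(x)$. All terms in the first boundary condition are multiples of
$t^{w/2}$, and all terms in the second are multiples of $t^{(w-1)/2}$. Since $E_w$ and
$\partial_yE_w$ do not vanish at $y=0$, the two conditions determine $\Pi h$ and
$(1-\Pi)h$. By induction the coefficients of $U_w$ are differential operators on
$\partial D$ applied to $\gamma_0f,\dots,\gamma_wf$.

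Define $P_{w,b}$ by $\chi U_w=\sum_by^bE_{w-b}P_{w,b}f$. By construction and
\eqref{B1}, $B^0S_Kf=0$, while $B^1S_Kf$ equals $ZU_K|_{y=0}$, plus $g_{K+1}$ if $K$
is even. The terms which remain in $(\partial_t+L)S_K$ are $L$ applied to the last
term of the first sum, the Taylor remainders of $L$ applied to the $U_w$, and terms
containing derivatives of $\chi$. By \eqref{gauss} all have weight $K-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Given $k$, take $l\geq k$ as in Proposition \ref{compat}, and let $K=2l+4$. From
\[
L^i=(-\partial_t)^i+\sum_{a+b=i-1}L^a(-\partial_t)^b(\partial_t+L)
\]
and Lemma \ref{layer} we see that $e_w\gamma_wS_K$ has weight $K-w$. Using
\eqref{lift} with $r=l+2$, put
\[
S=S_K-\sum_{w\leq l+2}e_w\gamma_wS_K,\qquad \mathcal{R}=(\partial_t+L)S .
\]
Then $S$ has weight $0$, and $S-S_K$ and $\mathcal{R}$ have weight $l$. Also
$\gamma_wS=0$ for $w\leq l+2$, and therefore $\gamma_w\mathcal{R}=0$ for $w\leq l$.

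Carry this out on every factor, and let $U(t)=S_1(t)\cdots S_m(t)f$, the subscripts
now referring to the factors. For $t>0$ the form $U(t)$ is smooth and belongs to
$\Dom\square$. As $t\to0$ it tends to $f$ boundedly and pointwise in $\Omega$. The
form
\[
(\partial_t+\square)U=\sum_j\mathcal{R}_j\prod_{i\neq j}S_if
\]
is bounded in $C^l(\Ob)$, and is annihilated by all $\gamma_{j,w}$ with $w\leq l$.
Integrate over $[\epsilon,1]$ and let $\epsilon\to0$. Since $\square$ is closed, we
obtain
\[
Nf=\int_0^1U\,dt+Ng,\qquad g=U(1)-\int_0^1(\partial_t+\square)U\,dt .
\]
By Proposition \ref{compat}, $Ng\in C^k(\Ob)$.

Replacing each $S_j$ by $S_{K,j}$ changes $\int_0^1U\,dt$ by an element of $C^l(\Ob)$.
Multiplying out $\prod_jS_{K,j}f$ and integrating gives terms \eqref{term}, and those
with a given $W$ do not depend on $K$ once $K\geq W$. Let $u_W$ be their sum. By
\eqref{gauss}, the derivatives of order $d$ of \eqref{term} are bounded by
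\begin{equation}\label{bound}
C\int_0^1t^{(W-d)/2}e^{-|\delta_A|^2/2t}\,dt,\qquad
|\delta_A|^2=\sum_{j\in A}\delta_j^2 .
\end{equation}
So the terms with $W\geq k$ belong to $C^k(\Ob)$. Finally, $F$ is obtained from
$\prod_{j\in A}P_{j,w_j,b_j}f$ by operators in the remaining variables, which gives
the last assertion.
\end{proof}

\begin{lemma}\label{onelayer}
The terms \eqref{term} with $|A|\leq1$ are smooth on $\Ob$.
\end{lemma}

\begin{proof}
For $y>0$ the heat equation gives
\[
\partial_y^2\int_0^1t^aE_k\,dt=4E_k(1,y)-4a\int_0^1t^{a-1}E_k\,dt,
\]
where the last term is absent if $a=0$. By induction on $a$, the integral is smooth on
$[0,\infty)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\Phi^a_{I,J}$ be the integral defining $\Phi_{I,J}$ with an extra factor $t^a$.
For $y$ in the open orthant, $a$ may be any integer. Write $\equiv$ for equality
modulo entire functions of $y$. Integration by parts in $t$ gives
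\begin{equation}\label{parts}
\Big(a+1+\frac{|J|}2\Big)\Phi^a_{I,J}\equiv
-|y_J|^2\,\Phi^{a-1}_{I,J}
-\frac1{\sqrt\pi}\sum_{i\in I}y_i\,\Phi^{a-1}_{I\setminus\{i\},J\cup\{i\}} .
\end{equation}
Give $y_j$ degree $1$, $t$ degree $2$, and $\Phi^a_{I,J}$ degree $2a+|J|$. Then
\eqref{parts} preserves both the degree and the set $I\cup J$. By \eqref{recur},
$y^bE_{w-b}$ is a combination of $\erfc(y/\sqrt t)$ and $\sqrt t\,e^{-y^2/t}$ whose
coefficients are polynomials in $(y,t)$, homogeneous of degrees $w$ and $w-1$. Using
\eqref{parts} to lower $a$ to $0$, and Lemma \ref{onelayer}, we get
\[
u_W=\beta_W+\sum_{|I\cup J|\geq2}\alpha_{I,J,W}\,\Phi_{I,J}(\delta).
\]
Here $\beta_W$ is smooth, and $\alpha_{I,J,W}$ is a sum of smooth forms times
monomials of degree $W-|J|$ in the $\delta_j$, $j\in A=I\cup J$.

By Borel's theorem \cite[\S1.2]{Hor} there are smooth forms $\alpha_{I,J}$ such that,
for every $M$, the difference $\alpha_{I,J}-\sum_{W<M}\alpha_{I,J,W}$ vanishes to
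order at least $M-m$ on $\{\delta_A=0\}$. The derivatives of order $d$ of
$\Phi_{I,J}(\delta)$ are $O(|\delta_A|^{-d})$, by \eqref{gauss}. So the product of this
difference with $\Phi_{I,J}(\delta)$ is in $C^{M-m-1}(\Ob)$. By Theorem \ref{finite},
$Nf-\sum\alpha_{I,J}\Phi_{I,J}(\delta)$ is in $C^{M-m-1}(\Ob)$ for every $M$. This
proves \eqref{mainform}.

Let $m=2$. Apply \eqref{parts} with $a=0$, and then with $a=-1$. The factor on the
left does not vanish in the cases which occur. Modulo entire functions, each
$\Phi_{I,J}$ becomes a combination, with polynomial coefficients, of
\begin{align*}
\int_0^1t^{-1}e^{-(y_1^2+y_2^2)/t}\,dt&\equiv-\log(y_1^2+y_2^2),\\
y_1\int_0^1t^{-3/2}e^{-y_1^2/t}\erfc\Big(\frac{y_2}{\sqrt t}\Big)dt
&\equiv2y_1\int_0^\infty e^{-y_1^2s^2}\erfc(y_2s)\,ds
=\frac2{\sqrt\pi}\arctan\frac{y_1}{y_2},
\end{align*}
and the last integral with $y_1$ and $y_2$ exchanged. Since
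$\arctan(y_2/y_1)=\frac\pi2-\arctan(y_1/y_2)$, we obtain \eqref{twoform}.

For the converse, suppose that $f$ is smooth on $\overline D$ and $R_q(\mu)f$ is not.
On some disc, $\square$ has a smooth eigenfunction $\varphi$ with eigenvalue $\mu$. If
$\mu=0$, take $\varphi=1$. If $\mu>0$, choose the radius so that $\mu$ is the first
Dirichlet eigenvalue of $L$, with eigenfunction $\psi$, and take
$\varphi=\partial\psi/\partial z$. On the product, $N(\varphi f)=\varphi R_q(\mu)f$.
This form is not smooth up to the first face, whereas the right sides of
\eqref{mainform} and \eqref{twoform} are.
\end{proof}

We now decide when the singular terms are absent. Given $f$, define forms $h_{j,w}$ on
$\{\delta_j=0\}$ by
\begin{equation}\label{hrec}
h_{j,0}=h_{j,1}=0,\qquad h_{j,w+2}=\gamma_{j,w}f-L_j'h_{j,w}.
\end{equation}
Explicitly, for $b=0,1$,
\[
h_{j,2k+b}=B_j^b\sum_{l=0}^{k-1}L_j^l(-L_j')^{k-1-l}f .
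\]
These are the values which the equation and the boundary conditions force on
$\gamma_{j,w}Nf$. The condition for regularity is that they satisfy the boundary
conditions of the other faces.

\begin{thrm}\label{iff}
Under the hypotheses of the Main Theorem, the following are equivalent for each
integer $r\geq1$.
\begin{enumerate}
\item[a)] $Nf\in C^r(\Ob)$.
\item[b)] $Nf\in W^{r+1}(\Omega)$.
\item[c)] $B_i^ah_{j,w}=0$ whenever $i\neq j$, $a\in\{0,1\}$ and $a+w\leq r$.
\item[d)] $Nf\in C^{r,\theta}(\Ob)$ for all $\theta<1$, and $Nf\in W^s(\Omega)$ for all
$s<r+2$.
\end{enumerate}
\end{thrm}

\begin{lemma}\label{hardy}
Let $i\neq j$, and let $F=v_1+v_2$ be smooth on $\Ob$. Suppose that $v_1$ and $v_2$
are smooth up to the faces, that $v_1$ vanishes on the $i$-th face, and that $v_2$
vanishes on the $j$-th. If both belong to $C(\Ob)$, or both to $W^1(\Omega)$, then
$F=0$ on $\{\delta_i=\delta_j=0\}$.
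\end{lemma}

\begin{proof}
The continuous case is clear. In the other case Hardy's inequality gives
$v_1/\delta_i,\ v_2/\delta_j\in L^2$. So $F/(\delta_i+\delta_j)\in L^2$, which is
impossible if $F$ is nonzero at a point where $\delta_i=\delta_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Clearly d) implies a) and b). Assume a) or b), and let $u=Nf$. By the Main Theorem,
$u$ is smooth up to the faces, and it satisfies the boundary conditions there. Let
$w=2k+b$ and $a+w\leq r$. Regard $B^0=\Pi$ and $B^1=2\iota\db$ as differential
operators in the interior. Since $(L_j+L_j')u=f$,
\[
B_i^aB_j^b\sum_{l=0}^{k-1}L_j^l(-L_j')^{k-1-l}f
=B_j^bL_j^k(B_i^au)-B_i^a(-L_j')^k(B_j^bu).
\]
The two terms on the right involve at most $r$ derivatives of $u$. The first vanishes
on the $i$-th face and the second on the $j$-th. Lemma \ref{hardy} gives c).

Now assume c). Fix $i\neq j$, and put $L''=L-L_i-L_j$ and
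$X_{v,w}=\gamma_{i,v}h_{j,w}$. By \eqref{hrec},
\begin{equation}\label{Xrec}
X_{v+2,w}+X_{v,w+2}+L''X_{v,w}=\gamma_{i,v}\gamma_{j,w}f .
\end{equation}
The forms $\gamma_{j,w}h_{i,v}$ satisfy the same recursion. For $v\leq1$ and
$v+w\leq r$ both families vanish, the first by c). Induction on $v$ gives
\begin{equation}\label{match}
\gamma_{i,v}h_{j,w}=\gamma_{j,w}h_{i,v},\qquad v+w\leq r .
\end{equation}

We next construct a smooth form with these traces. Consider the pairs $\sigma=(j,w)$
with $w\leq r$, write $|\sigma|=w$, and order the pairs so that $|\sigma|$ is
nondecreasing. With the operators \eqref{lift}, put $\pi_\sigma=e_\sigma\gamma_\sigma$
and $H_\sigma=e_\sigma h_\sigma$. The $\pi_\sigma$ are commuting projections, and
$\pi_\sigma H_\sigma=H_\sigma$. Moreover $\pi_\sigma H_\tau=\pi_\tau H_\sigma$ if
$|\sigma|+|\tau|\leq r$. For pairs from different factors this is \eqref{match}, and
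for distinct pairs from one factor both sides vanish. Let
\[
\tilde u=\sum_\sigma\prod_{\sigma'<\sigma}(1-\pi_{\sigma'})H_\sigma,
\qquad\text{so that}\qquad
\pi_\tau\tilde u=\sum_{\sigma\leq\tau}\prod_{\sigma'<\sigma}(1-\pi_{\sigma'})
\pi_\tau H_\sigma .
\]
If $|\tau|\leq1$, every $H_\sigma$ in the last sum vanishes. Hence
$\tilde u\in\Dom\square$. If $2|\tau|\leq r$, we may replace $\pi_\tau H_\sigma$ by
$\pi_\sigma H_\tau$, and the sum telescopes to
\[
\Big(1-\prod_{\sigma\leq\tau}(1-\pi_\sigma)\Big)H_\tau=H_\tau .
\]
Thus $\gamma_\tau\tilde u=h_\tau$ for $2|\tau|\leq r$. Together with \eqref{match},
this gives $\gamma_{i,v}\gamma_{j,w}\tilde u=X_{v,w}$ for $v+w\leq r$. By \eqref{Xrec},
the smooth form $g=f-L\tilde u$ therefore satisfies
\[
\gamma_{i,v}\gamma_{j,w}g=0,\qquad i\neq j,\quad v+w\leq r-2 .
\]

We have $Nf=\tilde u+Ng$. Apply Theorem \ref{finite} to $g$ with $k=r+2$. The terms
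with $|A|\leq1$ are smooth, and the nonzero terms with $|A|\geq2$ have $W\geq r-1$. By
\eqref{bound}, their derivatives of order at most $r+1$ are
$O(1+|\log|\delta_A||)$, and those of order $r+2$ are $O(|\delta_A|^{-1})$. Hence $Nf$
belongs to $W^{r+1,p}$ for all $p<\infty$, and to $W^{r+2,p}$ for all $p<2$. The
Sobolev embeddings give d).
\end{proof}

Put $s_1=4$, and $s_q=3$ for $q\geq2$.

\begin{cor}\label{generic}
Under the hypotheses of the Main Theorem, $Nf$ is smooth if and only if
$B_i^ah_{j,w}=0$ for all $i\neq j$, $a$ and $w$. For every smooth $f$, the form $Nf$
belongs to $C^{s_q-2,\theta}(\Ob)$ for $\theta<1$, and to $W^s(\Omega)$ for $s<s_q$. In
each degree $1\leq q\leq\dim_{\mathbb{C}}\Omega$ there is an $f$ with polynomial
coefficients for which $Nf$ is neither in $C^{s_q-1}(\Ob)$ nor in $W^{s_q}(\Omega)$.
\end{cor}

\begin{proof}
Condition c) is empty for $r=1$. For $r=2$ it says that $B_i^0B_j^0f=0$. This is
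automatic if $q=1$. If $q\geq2$, it fails for a nonzero constant form divisible by the
value of $\omega_1\wedge\omega_2$ at a point where $\delta_1=\delta_2=0$. For $r=3$
condition c) includes $B_1^0B_2^1f=0$. This fails for $f=\bar\zeta\,d\bar z$, where $z$
is a coordinate on $D_1$ and $\zeta$ is a coordinate on $D_2$.
\end{proof}

\begin{remark}
The argument also covers the setting of \cite{E1}, where $\Omega$ is the product of
two half-planes and $f=f_1d\bar z_1+f_2d\bar z_2$ has Schwartz coefficients. Take
$\delta_j=y_j$, and read the spaces in Theorem \ref{iff} on bounded sets. Our
operators preserve rapid decrease, and only Proposition \ref{compat} needs a
substitute. Its hypothesis makes the odd extension of $g_1$ in $y_1$, and that of
$\partial_{\bar z_2}g_1$ in $y_2$, of class $C^{l-1}$. If $K_j(t)$ is the Dirichlet
heat semigroup of $L_j$, then
\[
\int_0^\infty K_1(t)\Big(g_1+\int_0^t\partial_{z_2}K_2(s)\,
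\partial_{\bar z_2}g_1\,ds\Big)dt
\]
solves the problem for the first component. It belongs to $W^{l-2,p}$ for
$2<p\leq\infty$, because the heat flow of an odd, rapidly decreasing function in the
plane is $O(t^{-3/2+1/p})$ in $L^p$. The second component is treated in the same way.
The solution so obtained is that of \cite{E1}, up to a normalizing constant, by the
uniqueness statement \cite[Proposition 2.4]{E1}. Hence its first component is $C^r$ up
to the boundary if and only if
\[
\sum_{a+b=k}(-1)^a\Delta_1^a\Delta_2^b\,\frac{\partial f_1}{\partial\bar z_2}=0
\quad\text{on }\{y_1=y_2=0\}\qquad\text{whenever }2k+3\leq r .
\]
The sufficient condition in \cite[Proposition 3.10]{E1} requires every
$\partial_{y_1}^{2a}\partial_{y_2}^{2b}\partial_{\bar z_2}f_1$ with $a+b\leq r+2$ to
vanish there.
\end{remark}

\section{Regularity of $N$ and $\bar{\partial}^*N$}\label{sobolev}

The exponents of Corollary \ref{generic} are also the exact limits for data in Sobolev
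spaces.

\begin{thrm}\label{sob}
Let each $D_j$ have property {\rm(R$^+$)}, let
$1\leq q\leq\dim_{\mathbb{C}}\Omega$, and let $s\geq0$.
\begin{enumerate}
\item[a)] $N$ is bounded on $W^s_{(0,q)}(\Omega)$ if and only if $s<s_q$.
\item[b)] For $q\geq2$, $\db^*N$ is bounded from $W^s_{(0,q)}(\Omega)$ to
$W^s_{(0,q-1)}(\Omega)$ if and only if $s<2$. There is a form with constant
coefficients whose canonical solution is neither in $W^2(\Omega)$ nor in $C^1(\Ob)$.
\end{enumerate}
\end{thrm}

We need one more estimate on a single factor. Put $\tau_0=3/2$, and $\tau_q=1/2$ for
$q\geq1$.

\begin{lemma}\label{sharpres}
Let $D$ have property {\rm(R$^+$)}, let $f$ be a $(0,q)$-form on $D$, and let
$0\leq\tau<\tau_q$. Then
\begin{equation}\label{embed}
\|(1+\square)^{\theta/2}f\|\lesssim\|f\|_\tau,\qquad\theta<\tau .
\end{equation}
For $s\geq\tau$ and $\mu\geq0$, with $\mu\geq c>0$ if $q=0$, we have uniformly in $\mu$
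\begin{equation}\label{res}
\lambda^2\|R_q(\mu)f\|_s+\lambda\|\db^*R_q(\mu)f\|_s
\lesssim\|f\|_s+\lambda^{s-\tau}\|f\|_\tau .
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{param}
\lambda^2\|R_q(\mu)f\|_s+\lambda\|\db^*R_q(\mu)f\|_s\lesssim\tn{f}_s .
\end{equation}
Let $s=k$ be an integer. For $\mu\geq\mu_k$ use Lemma \ref{apriori}. For
$\mu\leq\mu_k$ and $q\geq1$, the operator $R_q(\mu)$ is uniformly bounded on $W^k$, by
(R$^+$) and the Neumann series. So is $\db^*R_q(\mu)$, by the last assertion of Lemma
\ref{apriori}. For $q=0$ and $c\leq\mu\leq\mu_k$, put $v=R_0(\mu_k)f$. Then
$\|v\|_k+\|\db v\|_k\lesssim\|f\|_k$, and by \eqref{R0}
\[
R_0(\mu)f=v+(\mu_k-\mu)\mu^{-1}\big(v-\db^*R_1(\mu)\db v\big),
\]
which gives the bound. Real $s$ follow by interpolation. The constants are uniform,
since after extension to $\mathbb{C}^n$ the norm $\tn{\cdot}_s$ is given by the Fourier
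weight $(\lambda^2+|\xi|^2)^{s/2}$.

Next, for $0<h\leq1$ we construct a smooth $f_h\in\Dom\square$ with
\begin{equation}\label{approx}
\|f-f_h\|\lesssim h^\tau\|f\|_\tau,\qquad
\|f_h\|_s\lesssim h^{\tau-s}\|f\|_\tau\quad(s\geq\tau).
\end{equation}
Cutting off the Fourier transform of an extension of $f$ at $|\xi|=1/h$ gives a smooth
$g$ with these bounds. Put $f_h=g-g'$, where
\[
g'=\chi(\delta/h)\,g\quad(q\geq1),\qquad
g'=2\delta\,\chi(\delta/h)\,\iota\db g\quad(q=0).
\]
Then $f_h$ satisfies the boundary conditions. Recall the Hardy inequality
$\|v\|_{L^2(\delta<Ch)}\lesssim h^\theta\|v\|_\theta$ for $0\leq\theta<1/2$
\cite[\S1.4.4]{Gr}. If $q\geq1$, it gives
$\|g\|_{L^2(\delta<Ch)}\lesssim h^\tau\|f\|_\tau$. If $q=0$, we have
$\|\db g\|_{L^2(\delta<Ch)}\lesssim h^{\tau-1}\|f\|_\tau$, by Hardy's inequality when
$\tau>1$ and by the bound for $\|g\|_1$ otherwise. With the bounds for the higher
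derivatives of $g$, Leibniz's rule yields $\|g'\|_k\lesssim h^{\tau-k}\|f\|_\tau$ for
all integers $k\geq0$. Interpolation gives \eqref{approx}.

By \eqref{approx}, the spectral projection of $f$ onto $[h^{-2},\infty)$ has norm at
most $\|f-f_h\|+h^2\|\square f_h\|\lesssim h^\tau\|f\|_\tau$. Summing over dyadic $h$
proves \eqref{embed}.

Finally take $h=1/\lambda$ and write
\[
R_q(\mu)f=\lambda^{-2}f_h+R_q(\mu)F,\qquad F=f-f_h-\lambda^{-2}(L-1)f_h .
\]
By \eqref{approx}, each of $\tn{F}_s$, $\|f_h\|_s$ and $\lambda^{-1}\|f_h\|_{s+1}$ is
bounded by the right side of \eqref{res}. Apply \eqref{param} to $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sob}]
Fix a multidegree with sum $q$, and an index $j$. Let
$\tau_*=\min_{i\neq j}\tau_{q_i}$. Then $\tau_{q_j}+\tau_*\geq1$. If $q=1$, exactly one
factor has positive degree, and $\tau_{q_j}+\tau_*=2$. In all cases
$\tau_{q_j}+\tau_*\geq s_q-2$.

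Let $s<s_q$. Choose $0\leq\tau<\tau_{q_j}$ and $0\leq\tau'<\tau_*$ with
$s-2<\tau+\tau'\leq s$. By \eqref{fibre} and \eqref{res},
\[
\|Nf\|_{s,j}\lesssim\|f\|_{s,j}+\|(1+\square_j')^{(s-2-\tau)/2}f\|_{\tau,j}.
\]
Since $s-2-\tau<\tau'$, we may apply \eqref{embed} in each of the other factors. It
bounds the last term by the norm of $f$ in $W^\tau(D_j)$ with values in $W^{\tau'}$ of
the other factors. By extension and Plancherel's theorem this norm is
$\lesssim\|f\|_{\tau+\tau'}\leq\|f\|_s$. So $N$ is bounded on $W^s$, by
\eqref{fubini}. For $s\geq s_q$ it is not, by Corollary \ref{generic}. This proves a).

On $\Dom\square$ we have $\db^*=\sum\pm\db_i^*$, and
$\|\db_i^*v\|\leq\|(\square_j')^{1/2}v\|$ for $i\neq j$. Hence \eqref{res} also gives
\[
\|\db^*Nf\|_{s,j}\lesssim\|f\|_{s,j}+\|(1+\square_j')^{(s-1-\tau)/2}f\|_{\tau,j}.
\]
For $s<2$ we can choose $\tau$ and $\tau'$ as before with $s-1<\tau+\tau'\leq s$. The
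same argument shows that $\db^*N$ is bounded on $W^s$.

For the rest of the proof, let $\iota_j$ and $\db_j$ denote the contraction and the
partial $\db$ acting on the exterior algebra of $\Omega$, so that operators with
different subscripts anticommute. Let $q\geq2$, and let $f$ be a constant form with
$\iota_1\iota_2f\neq0$ at some point where $\delta_1=\delta_2=0$. The canonical solution
$v=\db^*Nf$ satisfies $\db v=f$, and it is smooth up to the faces by the Main Theorem.
Since $v\in\Dom\db^*$, the form $\iota_jv$ vanishes on the $j$-th face. Now
\[
\iota_1\iota_2f=\iota_2\db_2(\iota_1v)-\iota_1(\db-\db_2)(\iota_2v).
\]
The first term on the right vanishes on the first face, and the second term on the
second. If $v$ were in $W^2(\Omega)$ or in $C^1(\Ob)$, Lemma \ref{hardy} would give
$\iota_1\iota_2f=0$ on $\{\delta_1=\delta_2=0\}$, a contradiction. This proves b).
\end{proof}

Thus the smoothness of the canonical solution for smooth closed $(0,1)$-forms, found in
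\cite{E1,CS}, fails in every degree $q\geq2$ on each of these products.

\end{document}
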